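\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\clu}{clu}
\DeclareMathOperator{\modcat}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
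\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\tors}{\mathsf{t}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\grid}{\vec A_m\otimes\vec A_n}

\title[The indecomposables of filtered hierarchical clustering]{Split linearizations and the indecomposables of filtered hierarchical clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Botnan, Oppermann and Steen determined the representation type of the category of representations of an $m\times n$ grid with epimorphisms in one direction. This category contains the modules produced by filtered hierarchical clustering, and they asked which of its indecomposables actually occur. We show that over $\Q$ all of them do: each is a summand of the degree zero persistent homology of a finite subset of $\R^3$, filtered by scale and density. Over any field of characteristic zero, the only obstruction is the presence of transcendental parameters. In every positive characteristic the corresponding statement fails, already on the $13\times13$ grid. Nevertheless, the classification into finite, tame and wild grids holds for the modules that do occur, in all characteristics.
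\end{abstract}

\maketitle

\section{Introduction}

A hierarchical clustering of a finite metric space records how its points merge into groups as a scale parameter grows. To keep sparse noise from joining dense regions, one lets a second parameter decide which points are present, typically by thresholding a density estimate \cite{CM}. Linearizing the resulting diagram of clusters gives a representation of a commutative grid, which one would like to understand through its indecomposable summands. This paper is about which summands there are.

Let $M_1\subseteq\dots\subseteq M_n$ be subspaces of a finite metric space, and let $0<\varepsilon_1<\dots<\varepsilon_m$ be scales. Write $\mcG_\varepsilon(M_j)$ for the graph on $M_j$ in which two points are adjacent if their distance is at most $\varepsilon$. Its components are the \emph{single linkage clusters} of $M_j$ at scale $\varepsilon$. For a field $\kk$, the assignment
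\[
(i,j)\longmapsto H_0\big(\mcG_{\varepsilon_i}(M_j);\kk\big)
\]
is a representation of the product poset $\grid=\{1<\dots<m\}\times\{1<\dots<n\}$. We call it a \emph{clustering module}, and we denote by $\clu_\kk(\grid)$ the full subcategory of $\rep_\kk(\grid)$ formed by all direct summands of clustering modules.

Increasing the scale creates no new clusters. Hence $\clu_\kk(\grid)$ lies in the category $\rep^{\e,*}_\kk(\grid)$ of representations whose horizontal maps $X_{i,j}\to X_{i+1,j}$ are surjective. Let $\rep^{\e,\m}_\kk(\grid)$ consist of those whose vertical maps are in addition injective. These are the direct sums of the constant modules on the rectangles $\{1,\dots,i\}\times\{j,\dots,n\}$. Put $(\tors X)_{i,j}=\ker[X_{i,j}\to X_{i,n}]$. Bauer, Botnan, Oppermann and Steen proved the following.

\begin{thm}[{\cite[Theorem 1.5 and Corollary 1.6]{BBOS20}}]\label{thm:bbos}
The functor $\tors$ induces an equivalence
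\[
\frac{\rep^{\e,*}_\kk(\grid)}{\rep^{\e,\m}_\kk(\grid)}\longrightarrow\rep_\kk(\vec A_m\otimes\vec A_{n-1}).
\]
The representation type of $\rep^{\e,*}_\kk(\grid)$ is
\begin{itemize}
\item finite if $n\le2$, or $m=1$, or $(m,n)\in\{(2,3),(2,4),(2,5),(3,3),(4,3)\}$;
\item tame if $(m,n)\in\{(2,6),(3,4),(5,3)\}$;
\item wild otherwise.
\end{itemize}
\end{thm}

We speak accordingly of \emph{finite}, \emph{tame} and \emph{wild} pairs $(m,n)$.

For clustering, Theorem~\ref{thm:bbos} is only an upper bound. A clustering module has bases that its structure maps send to basis elements, and this can be a severe restriction even after passing to summands. For instance, a rooted tree poset is usually wild, while only finitely many of its indecomposables are summands of $H_0$ \cite{BBS,BBOS25}. The introduction of \cite{BBOS20} leaves open which indecomposables are summands of clustering modules.

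\subsection{From vector spaces back to sets}

There is one obvious further restriction: clustering modules are defined over the prime field $\kk_0$ of $\kk$. Call a representation \emph{algebraic} if it is a direct summand of $Y\otimes_{\kk_0}\kk$ for a finite dimensional representation $Y$ over $\kk_0$. This holds whenever it can be written with matrices whose entries are algebraic over $\kk_0$. In particular it is automatic over $\Q$, over finite fields, and over their algebraic closures.

Our main result says that in characteristic zero there is no other restriction. The equivalence of Theorem~\ref{thm:bbos} therefore holds for the modules that really come from clustering.

\begin{thm}[See Corollaries \ref{cor:clu} and \ref{cor:charzero}]\label{thm:A}
Let $\kk$ have characteristic zero. A representation of $\grid$ is a summand of a clustering module if and only if it is algebraic and its horizontal maps are surjective. The scales may be prescribed, and the metric space may be taken to be a subset of $\R^3$ filtered by a density estimate.

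In particular, if $\kk$ is algebraic over $\Q$, then $\clu_\kk(\grid)=\rep^{\e,*}_\kk(\grid)$, and $\tors$ induces an equivalence
\[
\frac{\clu_\kk(\grid)}{\rep^{\e,\m}_\kk(\grid)}\longrightarrow\rep_\kk(\vec A_m\otimes\vec A_{n-1}).
\]
\end{thm}

One would like to remove the assumption on the characteristic. This is impossible, and a single grid shows it for all primes at once.

\begin{thm}[See Theorem \ref{thm:obstruction}]\label{thm:B}
Let $\kk$ have characteristic $p>0$, and let $m,n\ge13$. There is a representation of $\grid$, defined over $\F_p$ and with all structure maps surjective, that is not a summand of $H_0(-;\kk)$ of any diagram of spaces.
\end{thm}

The classification of representation types, on the other hand, survives in every characteristic.

\begin{thm}[See Corollary \ref{cor:types}]\label{thm:C}
Let $\kk$ be algebraic over its prime field. Then $\clu_\kk(\grid)$ has finitely many indecomposables exactly for the finite pairs $(m,n)$. For every wild pair there is a fully faithful exact functor from the finite dimensional modules over the free algebra $\kk\langle a,b\rangle$ to $\clu_\kk(\grid)$.
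\end{thm}

Thus over $\overline\Q$ and $\overline\F_p$, the category $\clu_\kk(\grid)$ is finite, tame or wild exactly when $\rep^{\e,*}_\kk(\grid)$ is. In positive characteristic we do not obtain a structural description of the individual summands, and we do not know the smallest grid on which Theorem~\ref{thm:A} fails.

\subsection{Splittings and traces}

We deduce Theorem~\ref{thm:A} from a statement about arbitrary finite posets. For a functor $S$ with values in sets, let $\kk[S]$ denote its linearization.

\begin{thm}[See Theorem \ref{thm:chain}]\label{thm:D}
Let $P$ be a finite poset, and let $\kk$ have characteristic zero. Every algebraic representation of $P$ that is generated at the vertices of a chain is a summand of $\kk[S]$ for a functor $S$ from $P$ to finite sets.
\end{thm}

This covers grids of any dimension with surjections in all but one direction. It fails as soon as two incomparable generators are allowed (Example~\ref{ex:sharp}).

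The proof has two steps. First, linear duality reduces the problem to showing that a linear map has trace zero whenever it is a sum of certain, possibly nonlinear, shears and triangular maps. For smooth maps this would follow by differentiating at the origin. The second step constructs a substitute for the derivative at the origin that is defined on \emph{all} functions $\Z^d\to\Q$. Its existence comes from the decomposition of injective modules over a noetherian ring. For Theorem~\ref{thm:C} we verify the trace condition directly on two explicit families. Theorem~\ref{thm:B} rests on an obstruction to lifting modulo $p^2$.

\begin{remark}
The closest earlier work is \cite{BBOS25}, which studies summands of $H_0$ for general indexing categories. The splitting criterion of Lemma~\ref{lem:counit}, its invariance under field extension, and the obstruction from transcendental parameters all appear there. That paper shows that a grid of infinite type has infinitely many indecomposables that are summands of $H_0$ and infinitely many that are not. It also shows that, over algebraic extensions of finite fields, every representation of a quiver of type $\widetilde D_4$ with at least three outgoing arrows is such a summand. In positive characteristic, this gives type I of Proposition~\ref{prop:families} in the case $U=0$.

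An infinite family of indecomposable summands of $H_0$ was found earlier by Brodzki, Burfitt and Pirashvili \cite{BBP}. Summands of clustering modules that are not intervals appear in \cite{AK,AKS}. In positive homological degree, all representations over a prime field are realized by spaces \cite{CZ}.
\end{remark}

\section{Preliminary results on linearizations and splittings}

Throughout, $P$ is a finite poset, $\kk$ is a field, and $\kk_0$ is its prime field. Representations are finite dimensional, except for linearizations of infinite sets. We write $[x]$ for the basis element of $\kk[S]$ given by $x\in S$. For a diagram of spaces, $H_0(-;\kk)$ is the linearization of the diagram of path components.

\subsection{Summands of linearized representations}

\begin{remark}\label{rem:algebraic}
Suppose that $X$ is given by matrices with entries algebraic over $\kk_0$. Then $X=X'\otimes_L\kk$ for a finite extension $L$ of $\kk_0$. As $L/\kk_0$ is separable, $\kk$ is a direct factor of $L\otimes_{\kk_0}\kk$. So $X$ is a summand of $X'\otimes_L(L\otimes_{\kk_0}\kk)=X'\otimes_{\kk_0}\kk$, and $X$ is algebraic.
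\end{remark}

A vector space $V$ over $\kk_0$ may be regarded as a set, and there is a natural linear map
\[
\ev\colon\kk_0[V]\longrightarrow V,\qquad[v]\longmapsto v.
\]
For $Y\in\rep_{\kk_0}P$ this gives a morphism $\ev\colon\kk_0[Y]\to Y$. We say that a linear or set-valued functor on $P$ is \emph{generated at} $C\subseteq P$ if no proper subfunctor contains its values at all vertices of $C$.

\begin{lemma}[Compare \cite{BBOS25}]\label{lem:counit}
Let $Y\in\rep_{\kk_0}P$ be generated at $C\subseteq P$.
\begin{enumerate}
\item If $\ev\colon\kk_0[Y]\to Y$ has a section, then $Y$ is a summand of $\kk_0[S]$ for a functor $S$ to finite sets that is generated at $C$.
\item If $Y\otimes_{\kk_0}\kk$ is a summand of $\kk[S]$ for some set-valued functor $S$, then $\ev\colon\kk_0[Y]\to Y$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be a section. For $c\in C$, only finitely many basis elements occur in the vectors of $s(Y_c)$. They generate a finite set-valued subfunctor $S$ of $Y$. Since $Y$ is generated at $C$, we have $s(Y)\subseteq\kk_0[S]$. The restriction of $\ev$ to $\kk_0[S]$ is a retraction of $s$.

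(2) As in (1), we may replace $S$ by a finite subfunctor. Then the $\Hom$-spaces between $Y$ and $\kk_0[S]$ commute with extension of scalars. Hence $\id_Y=\sum_a\pi_a\iota_a$ for finitely many morphisms $\iota_a\colon Y\to\kk_0[S]$ and $\pi_a\colon\kk_0[S]\to Y$. Each $\pi_a$ restricts to a natural map of sets $S\to Y$, whose linearization $\pi_a'$ satisfies $\ev\circ\pi_a'=\pi_a$. So $\sum_a\pi'_a\iota_a$ is a section.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $Y\in\rep_\Q(\vec A_3\otimes\vec A_3)$ have generators $a$ at $(1,2)$ and $b$ at $(2,1)$, with relations $b=a$ at $(2,3)$ and $b=2a$ at $(3,2)$. Suppose that $s$ is a section of $\ev$, and view $s(a)$ and $s(b)$ as elements of $\Q[\Q]$. The first relation gives $s(a)=s(b)$. The second says that applying $[x]\mapsto[2x]$ to this element multiplies it by $2$. Its support is thus a finite set stable under doubling, so it is contained in $\{0\}$. This contradicts $\ev(s(a))=a$. Hence $Y$ is not a summand of a linearization.
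\end{ex}

\subsection{Configurations of subspaces}

We now express the existence of a section in terms of a single vector space.

\begin{defn}
A \emph{configuration} consists of a finite dimensional $\kk_0$-vector space $V$, a flag $0=F_0\subseteq F_1\subseteq\dots\subseteq F_r=V$ with $r\ge1$, and a finite set $\mcK$ of subspaces of $V$. For any subspace $K$, put
\[
J_K=\ker\big[\kk_0[V]\to\kk_0[V/K]\big].
\]
A \emph{splitting} of the configuration is a linear map $s\colon V\to\kk_0[V]$ such that
\[
\ev\circ s=\id_V,\qquad s(F_j)\subseteq\kk_0[F_j]\ \text{ for all }j,\qquad s(K)\subseteq J_K\ \text{ for all }K\in\mcK.
\]
\end{defn}

\begin{ex}
Let $V=\kk_0^2$ and $F_1=\kk_0e_1$, and let $\mcK$ consist of the lines spanned by $e_2$ and by $e_1+e_2$. Then $s(e_1)=[e_1]-[0]$ and $s(e_2)=[e_1+e_2]-[e_1]$ define a splitting.
\end{ex}

\begin{lemma}\label{lem:descend}
Suppose that a configuration has a splitting. Let $j\colon P\to\{0,\dots,r\}$ be order preserving, and let $(K_q)_{q\in P}$ be an increasing family of subspaces $K_q\subseteq F_{j(q)}$. Assume that each $K_q$ is a sum of members of $\mcK$ and of the flag. Then for the representation $Y_q=F_{j(q)}/K_q$, the morphism $\ev\colon\kk_0[Y]\to Y$ has a section.
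\end{lemma}

\begin{proof}
Let $s$ be a splitting, and let $a(v)$ be the sum of the coefficients of $s(v)$. The linear form $a$ vanishes on every $K\in\mcK$, so $v\mapsto s(v)-a(v)[0]$ is again a splitting. We may therefore assume $a=0$, and then $s(F_j)\subseteq J_{F_j}$ for all $j$. Since $J_K+J_{K'}\subseteq J_{K+K'}$, it follows that $s(K_q)\subseteq J_{K_q}$ for all $q$.

Now $\kk_0[Y_q]$ is a subspace of $\kk_0[V/K_q]$. Hence the composite of $s\colon F_{j(q)}\to\kk_0[F_{j(q)}]$ with the projection to $\kk_0[Y_q]$ vanishes on $K_q$. The resulting maps $Y_q\to\kk_0[Y_q]$ are all induced by $s$, so they form a section of $\ev$.
\end{proof}

The maps in the next definition are \emph{not} assumed to be linear.

\begin{defn}
A map $\xi\colon V\to V$ is a \emph{shear along} a subspace $K$ if it takes values in $K$ and is constant on each coset of $K$. A map $\eta\colon V\to V$ is \emph{strictly triangular} if $\eta(F_j)\subseteq F_{j-1}$ for $1\le j\le r$.
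\end{defn}

Linear shears and linear strictly triangular maps are nilpotent, so they have trace zero.

\begin{prop}\label{prop:trace}
A configuration has a splitting if and only if $\tr T=0$ for every linear map $T\colon V\to V$ of the form
\begin{equation}\label{eq:relation}
T=\eta+\sum_{K\in\mcK}\xi_K,
\end{equation}
where $\eta$ is strictly triangular and $\xi_K$ is a shear along $K$.
\end{prop}

\begin{proof}
A linear map $s\colon V\to\kk_0[V]$ has the form $s(v)=\sum_{x\in V}\lambda_x(v)[x]$, with $\lambda_x\in V^*$ almost all zero. Let $j(x)$ be the least $j\ge1$ with $x\in F_j$. The conditions $s(F_j)\subseteq\kk_0[F_j]$ say exactly that each $\lambda_x$ lies in the annihilator $F_{j(x)-1}^\perp$. Consider the linear map
\[
\Phi\colon\bigoplus_{x\in V}F_{j(x)-1}^\perp\longrightarrow\End(V)\oplus\bigoplus_{K\in\mcK}\bigoplus_{c\in V/K}K^*
\]
whose first component is $v\mapsto\sum_x\lambda_x(v)x$, and whose component at $(K,c)$ is $\sum_{x\in c}\lambda_x|_K$. Splittings are the preimages of $(\id_V,0)$. So one exists if and only if every linear form vanishing on the image of $\Phi$ vanishes on $(\id_V,0)$.

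A linear form on the target is given by $\phi\mapsto\tr(T\phi)$ on $\End(V)$, for some $T\in\End(V)$, together with an arbitrary vector $-\xi_K(c)\in K$ for each $(K,c)$. In other words, it is given by $T$ and by shears $\xi_K$. Its value on $(\id_V,0)$ is $\tr T$. Its composite with $\Phi$ is
\[
(\lambda_x)_x\longmapsto\sum_x\lambda_x\big(\eta(x)\big),\qquad\text{where }\eta=T-\sum_K\xi_K.
\]
This composite vanishes if and only if $\eta(x)\in F_{j(x)-1}$ for all $x$, that is, if and only if $\eta$ is strictly triangular.
\end{proof}

\subsection{Derivatives of arbitrary functions}

In this subsection $\kk_0=\Q$. The space $\Map(\Z^d,\Q)$ of all functions is a module over the noetherian ring $R=\Q[\Z^d]$, where $\gamma\in\Z^d$ acts by the translation $(\tau_\gamma f)(x)=f(x+\gamma)$. It is the module $\Hom_\Q(R,\Q)$, and is therefore injective. This point of view is standard in the theory of linear difference equations; see \cite{Oberst}. We use the following structure theorem.

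\begin{thm}[Matlis \cite{Matlis}]\label{thm:matlis}
Every injective module over a commutative noetherian ring $R$ is a direct sum of injective envelopes $E(R/\mathfrak p)$, with $\mathfrak p$ prime. The annihilator of any nonzero element of $E(R/\mathfrak p)$ has radical $\mathfrak p$.
\end{thm}

For $f\in\Map(\Z^d,\Q)$, let
\[
\Lambda(f)=\{\gamma\in\Z^d\mid(\tau_\gamma-1)^af=0\text{ for some }a\ge1\}.
\]
This is the subgroup of those $\gamma$ that act unipotently on the cyclic module $Rf$. In these directions $f$ has a well-defined derivative at the origin, namely the finite sum
\[
\partial_\gamma f=\big((\log\tau_\gamma)f\big)(0)=\sum_{a\ge1}\frac{(-1)^{a-1}}{a}\big((\tau_\gamma-1)^af\big)(0).
\]
The logarithm turns products of commuting unipotent operators into sums, so $\partial_\gamma f$ is additive in $\gamma\in\Lambda(f)$. For fixed $\gamma$ it is linear on the space of all $f$ with $\gamma\in\Lambda(f)$, and it depends only on $f|_{\Z\gamma}$.

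The key point is that these derivatives extend to all functions, compatibly with a flag. We embed $\Z^{d-1}$ in $\Z^d$ by setting the last coordinate to zero.

\begin{prop}\label{prop:derivative}
There are linear maps $D_d\colon\Map(\Z^d,\Q)\to(\Q^d)^*$, for $d\ge0$, such that for all $f$,
\begin{enumerate}
\item $(D_df)|_{\Q^{d-1}}=D_{d-1}(f|_{\Z^{d-1}})$ if $d\ge1$;
\item $(D_df)(\gamma)=\partial_\gamma f$ for all $\gamma\in\Lambda(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D_0=0$, and suppose that $D_{d-1}$ has been constructed. By Theorem~\ref{thm:matlis}, $\Map(\Z^d,\Q)$ is a direct sum of submodules $E_\iota\cong E(R/\mathfrak p_\iota)$. If $f=\sum_\iota f_\iota$ is the corresponding decomposition of a function, then $\Lambda(f)\subseteq\Lambda(f_\iota)$ for all $\iota$. It therefore suffices to define $D_d$, with properties (1) and (2), on a single summand $E\cong E(R/\mathfrak p)$.

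All nonzero $f\in E$ have the same group
\[
\Lambda(f)=\Lambda:=\{\gamma\mid\tau_\gamma-1\in\mathfrak p\}.
\]
Define $D_df$ on $\Q^{d-1}$ by (1). If $\gamma\in\Lambda\cap\Z^{d-1}$, then $\gamma\in\Lambda(f|_{\Z^{d-1}})$, so (2) holds for $\gamma$ by induction.

If $\Lambda\subseteq\Z^{d-1}$, we let $D_df$ vanish on the last basis vector, and we are done. Otherwise, fix $\gamma_0\in\Lambda\setminus\Z^{d-1}$. Then $\Q^d=\Q^{d-1}\oplus\Q\gamma_0$, and we put $(D_df)(\gamma_0)=\partial_{\gamma_0}f$. This is linear in $f\in E$. For any $\gamma\in\Lambda$ there are integers $N\ge1$ and $a$ such that $\gamma'=N\gamma-a\gamma_0$ lies in $\Lambda\cap\Z^{d-1}$. Hence
\[
N\,(D_df)(\gamma)=a\,\partial_{\gamma_0}f+\partial_{\gamma'}f=N\,\partial_\gamma f.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:split}
Every configuration over $\Q$ has a splitting.
\end{thm}

\begin{proof}
Identify $V$ with $\Q^d$ so that $F_j=\Q^{d_j}$ for all $j$. For an arbitrary map $\xi\colon V\to V$, define $D\xi\in\End(V)$ by
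\[
\lambda\circ D\xi=D_d\big((\lambda\circ\xi)|_{\Z^d}\big)\qquad\text{for all }\lambda\in V^*.
\]
Then $D\xi$ depends linearly on $\xi$. We compute it for the three kinds of maps in \eqref{eq:relation}.

A linear form $\ell$ satisfies $(\tau_\gamma-1)^2\ell=0$ and $\partial_\gamma\ell=\ell(\gamma)$ for all $\gamma$. By Proposition~\ref{prop:derivative}(2), we get $DT=T$ for linear $T$.

Let $\xi$ be a shear along $K$. Then $\lambda\circ\xi=0$ for $\lambda\in K^\perp$, so $D\xi$ takes values in $K$. Every $\gamma\in K\cap\Z^d$ fixes all the functions $\lambda\circ\xi$, so $(D\xi)(\gamma)=0$ by Proposition~\ref{prop:derivative}(2). These $\gamma$ span $K$. Hence $(D\xi)^2=0$.

Let $\eta$ be strictly triangular and $\lambda\in F_{j-1}^\perp$. Then $\lambda\circ\eta$ vanishes on $\Z^{d_j}$. By repeated use of Proposition~\ref{prop:derivative}(1), $\lambda\circ D\eta$ vanishes on $F_j$. Hence $D\eta$ is strictly triangular, and thus nilpotent.

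Applying $D$ to \eqref{eq:relation} now writes $T$ as a sum of nilpotent linear maps. So $\tr T=0$, and Proposition~\ref{prop:trace} gives the claim.
\end{proof}

\begin{thm}\label{thm:chain}
Let $\kk$ have characteristic zero, and let $X\in\rep_\kk P$ be algebraic and generated at a chain $C\subseteq P$. Then $X$ is a summand of $\kk[S]$ for a functor $S$ to finite sets that is generated at $C$.
\end{thm}

\begin{proof}
Let $X$ be a summand of $Y\otimes_\Q\kk$. If $Y'\subseteq Y$ is the subrepresentation generated by the spaces $Y_c$ with $c\in C$, then $X$ is contained in $Y'\otimes_\Q\kk$, and hence is a summand of it. So we may assume that $Y$ is generated at $C=\{c_1<\dots<c_r\}$.

Put $F_j=Y_{c_1}\oplus\dots\oplus Y_{c_j}$ and $V=F_r$. For $q\in P$, let $j(q)$ be the number of elements of $C$ that are $\le q$. The structure maps of $Y$ give a surjection $F_{j(q)}\to Y_q$, whose kernel we call $K_q$. The family $(K_q)$ is increasing, and $Y$ is the representation $q\mapsto F_{j(q)}/K_q$. By Theorem~\ref{thm:split}, the configuration with $\mcK=\{K_q\mid q\in P\}$ has a splitting. Lemmas~\ref{lem:descend} and \ref{lem:counit}(1) show that $Y$ is a summand of $\Q[S]$ for an $S$ as required. Now extend scalars to $\kk$.
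\end{proof}

\section{Applications of splittings to filtered hierarchical clustering}

A linear or set-valued functor on $\grid$ has surjective horizontal maps if and only if it is generated at the first column $\{1\}\times\{1,\dots,n\}$. This column is a chain, so the results of the previous section apply.

\subsection{Point clouds}

We first pass from diagrams of sets to metric data. That diagrams of sets come from filtered graphs is well known; see \cite{BBP,BBOS25}. For a finite set $M\subseteq\R^3$ and $h>0$, we use the density estimate
\[
\sigma_h(x)=\#\{y\in M:|x-y|\le h\}.
\]

\begin{prop}\label{prop:cloud}
Let $S$ be a functor from $\grid$ to finite sets with surjective horizontal maps, and let $0<\varepsilon_1<\dots<\varepsilon_m$. There are a finite set $M\subseteq\R^3$ and $h>0$ such that, for $M_j=\{x\in M\mid\sigma_h(x)\ge n+1-j\}$, there is a natural isomorphism $\pi_0\mcG_{\varepsilon_i}(M_j)\cong S_{i,j}$.
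\end{prop}

\begin{proof}
Let $G$ be the following multigraph. Its vertex set is the disjoint union of the sets $S_{1,j}$, where the elements of $S_{1,j}$ have \emph{level} $j$. For each $(i,j)$, and each pair of distinct vertices of level at most $j$ with the same image in $S_{i,j}$, there is an edge labelled $(i,j)$. Let $G_{i,j}$ consist of the vertices of level at most $j$ and the edges with label at most $(i,j)$. Since $S_{1,j}\to S_{i,j}$ is surjective, $\pi_0G_{i,j}\cong S_{i,j}$ naturally.

Embed $G$ in $\R^3$ with polygonal edges. On each edge $e$, choose a straight segment $I_e$ and an interior point $z_e$ of it. Cutting at these points divides $G$ into compact trees $T_v$, one for each vertex $v$, which meet only at the points $z_e$. By compactness, there is $\rho>0$ with the following property: two points of different trees at distance at most $\rho$ lie on a common segment $I_e$, one on each side of $z_e$. We may also assume that $I_e$ extends further than $\rho$ on both sides of $z_e$. Rescale so that $\rho=\varepsilon_m$.

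From each edge $e$ labelled $(i,j)$, delete an open interval centred at $z_e$ whose length lies strictly between $\varepsilon_{i-1}$ and $\varepsilon_i$, where $\varepsilon_0=0$. Sample the two remaining half-edges by finitely many points, including their ends, with consecutive distances less than $\varepsilon_1$. The new points on $e$ receive level $j$.

Consider the sample points of level at most $j$ at scale $\varepsilon_i$. A tree $T_v$ contains such points exactly when $v$ has level at most $j$, and then they are all connected to $v$. Points of different trees are adjacent only across the gap of an edge. Such an adjacency occurs exactly when the label of that edge is at most $(i,j)$. So the components are those of $G_{i,j}$.

Finally, replace each sample point of level $j$ by $n+1-j$ distinct points within distance $h/2$ of it. All the distance comparisons used above are strict, so the components do not change if $h$ is small. For small $h$ we also have $\sigma_h=n+1-j$ on the new points of level $j$.
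\end{proof}

\begin{cor}\label{cor:clu}
Over any field, $\clu_\kk(\grid)$ consists of the summands of the representations $\kk[S]$, where $S$ is a functor to finite sets with surjective horizontal maps. Each of its objects is a summand of the clustering module of a subset of $\R^3$, filtered by some $\sigma_h$, at any prescribed scales.
\end{cor}

\begin{proof}
Every clustering module has the form $\kk[S]$ for such an $S$. The rest is Proposition~\ref{prop:cloud}.
\end{proof}

\subsection{Characteristic zero}

\begin{cor}\label{cor:charzero}
Let $\kk$ have characteristic zero. Then $\clu_\kk(\grid)$ is the category of algebraic objects of $\rep^{\e,*}_\kk(\grid)$. The functor $\tors$ induces an equivalence from
\[
\frac{\clu_\kk(\grid)}{\rep^{\e,\m}_\kk(\grid)}
\]
to the category of algebraic objects of $\rep_\kk(\vec A_m\otimes\vec A_{n-1})$.
\end{cor}

\begin{proof}
Summands of clustering modules are algebraic and have surjective horizontal maps. The converse follows from Theorem~\ref{thm:chain}, applied to the first column, and Corollary~\ref{cor:clu}.

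In particular, $\clu_\kk(\grid)$ contains $\rep^{\e,\m}_\kk(\grid)$. The induced functor is fully faithful by Theorem~\ref{thm:bbos}. It takes algebraic values, since $\tors$ commutes with extension of scalars.

Conversely, let $Z$ be a summand of $Z_0\otimes_\Q\kk$. By Theorem~\ref{thm:bbos} over $\Q$, we have $Z_0\cong\tors Y$ for some $Y\in\rep^{\e,*}_\Q(\grid)$. By the same theorem over $\kk$, the functor $\tors$ sends each indecomposable summand of $Y\otimes_\Q\kk$ to an indecomposable or to zero. The Krull--Schmidt theorem then gives $Z\cong\tors X$ for a summand $X$ of $Y\otimes_\Q\kk$.
\end{proof}

Together with Remark~\ref{rem:algebraic} and Corollary~\ref{cor:clu}, this proves Theorem~\ref{thm:A}.

\begin{remark}
Let $X$ be a diagram of finitely generated free abelian groups with $X\otimes\Q\in\rep^{\e,*}_\Q(\grid)$. The inclusion and the retraction that exhibit $X\otimes\Q$ as a summand of a clustering module involve only finitely many denominators. So the same point cloud has $X\otimes\F_p$ as a summand for all but finitely many primes $p$.
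\end{remark}

\subsection{Representation type in arbitrary characteristic}

The proof of Theorem~\ref{thm:split} uses the logarithm, and so needs characteristic zero. For suitable configurations, however, the relation \eqref{eq:relation} forces the sum of the shears to be affine, and no derivative is needed.

By a \emph{triple} $(W,A,U)$ we mean a finite dimensional vector space $W$, an endomorphism $A$ such that $A$ and $1-A$ are invertible, and a subspace $U\subseteq W$. Morphisms of triples are linear maps that commute with the endomorphisms and preserve the subspaces.

\begin{construction}\label{con:families}
A triple determines two systems of subspaces.

\emph{Type I.} Take $V=W^2$ with the flag $F_1=U\oplus0$, $F_2=W\oplus0$, $F_3=V$. Let $\mcK$ consist of
\[
K_1=0\oplus W,\qquad K_2=\{(w,w)\mid w\in W\},\qquad K_3=\{(w,Aw)\mid w\in W\}.
\]

\emph{Type II.} Take $V=W^3$ with the flag
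\begin{gather*}
F_1=\{(u,u,u)\mid u\in U\},\qquad F_2=\{(w,w,w)\mid w\in W\},\\
F_3=\{(x,y,z)\mid z=Ax+(1-A)y\},\qquad F_4=V.
\end{gather*}
Let $\mcK$ consist of
\[
K_1=W\oplus0\oplus0,\quad K_2=W\oplus W\oplus0,\quad L_1=0\oplus0\oplus W,\quad L_2=0\oplus W\oplus W.
\]
\end{construction}

\begin{prop}\label{prop:families}
For every triple over a prime field, the configurations of types I and II have splittings.
\end{prop}

\begin{proof}
We use the standard solution of Pexider's equation. Suppose that $g\colon W\to W$ is such that $g(a+b)$ is the sum of a function of $a$ and a function of $b$. Then $g(a+b)-g(a)-g(b)+g(0)=0$. So $g-g(0)$ is additive, and over a prime field this means that $g$ is affine.

Consider a relation \eqref{eq:relation}, and put $\xi=\sum_K\xi_K$. We show that $\xi$ is affine, and that its linear part has trace zero. Then $\eta=T-\xi$ is affine with $\eta(0)\in F_0=0$. So $\eta$ is linear and nilpotent, and $\tr T=0$. By Proposition~\ref{prop:trace}, this suffices.

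\emph{Type I.} The three shears send $(x,y)$ to
\[
\big(0,f_1(x)\big),\qquad\big(f_2(y-x),f_2(y-x)\big),\qquad\big(f_3(y-Ax),Af_3(y-Ax)\big)
\]
for some maps $f_1,f_2,f_3\colon W\to W$. Since $\eta(V)\subseteq F_2$, the second coordinate
\[
f_1(x)+f_2(y-x)+Af_3(y-Ax)
\]
of $\xi$ is linear in $(x,y)$. The variables $a=(1-A)x$ and $b=y-x$ are independent, and $a+b=y-Ax$. Hence $f_3$ is affine. Setting $b=0$ or $a=0$ shows that $f_1$ and $f_2$ are affine too. So each of the three shears is affine, and its linear part is a linear shear, which has trace zero.

\emph{Type II.} The sum of the four shears has the form
\[
\xi(x,y,z)=\big(f(y,z),\ g(z)+h(x),\ e(x,y)\big).
\]
Since $\eta(V)\subseteq F_3$, the function
\begin{equation}\label{eq:typeII}
Af(y,z)+(1-A)\big(g(z)+h(x)\big)-e(x,y)
\end{equation}
is linear on $V$. Setting $x=0$ gives
\[
f(y,z)=u(y)+(1-A^{-1})g(z)+\ell(z)
\]
for some map $u$ and some linear map $\ell$. Since $\eta(F_3)\subseteq F_2$, the difference of the first two coordinates of $\xi$ is linear on $F_3$. That is,
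\[
u(y)-A^{-1}g\big(Ax+(1-A)y\big)-h(x)
\]
is linear in $(x,y)\in W^2$. Applying Pexider's equation with $a=Ax$ and $b=(1-A)y$ shows that $g$ is affine. Then so are $u$, $h$ and $f$, and by \eqref{eq:typeII} so is $e$. Thus $\xi$ is affine, and the three diagonal blocks of its linear part vanish.
\end{proof}

We now place these configurations on grids. Each line of the table below gives a \emph{row space} $V_j$ for every $1\le j\le n$, and \emph{relations} $R_g$ at certain vertices $g$. For a triple $E$ over any field, define
\[
X(E)_{i,j}=V_j\Big/\sum_{g\le(i,j)}R_g.
\]
The last three lines are used only for triples with $U=0$.
\[
\begin{array}{c|c|l|l}
(m,n)&\text{type}&V_1,\dots,V_n&g\colon R_g\\ \hline
(3,5)&\mathrm{I}&F_1,F_2,V,V,V&(3,3)\colon K_1,\ (2,4)\colon K_2,\ (1,5)\colon K_3\\[2pt]
(4,4)&\mathrm{I}&F_2,V,V,V&(4,1)\colon F_1,\ (3,2)\colon K_1,\\
&&&(2,3)\colon K_2,\ (1,4)\colon K_3\\[2pt]
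(2,7)&\mathrm{II}&F_1,F_2,F_3,V,V,V,V&(2,4)\colon K_1,\ (2,5)\colon K_2,\\
&&&(1,6)\colon L_1,\ (1,7)\colon L_2\\[2pt]
(6,3)&\mathrm{II}&F_3,V,V&(5,1)\colon F_1,\ (6,1)\colon F_2,\ (3,2)\colon K_1,\\
&&&(4,2)\colon K_2,\ (1,3)\colon L_1,\ (2,3)\colon L_2\\ \hline
(3,4)&\mathrm{I}&F_2,V,V,V&(3,2)\colon K_1,\ (2,3)\colon K_2,\ (1,4)\colon K_3\\[2pt]
(2,6)&\mathrm{II}&F_2,F_3,V,V,V,V&(2,3)\colon K_1,\ (2,4)\colon K_2,\\
&&&(1,5)\colon L_1,\ (1,6)\colon L_2\\[2pt]
(5,3)&\mathrm{II}&F_3,V,V&(5,1)\colon F_2,\ (3,2)\colon K_1,\ (4,2)\colon K_2,\\
&&&(1,3)\colon L_1,\ (2,3)\colon L_2
\end{array}
\]
On a larger grid we use the same formula, with $V_j=V$ in the additional rows.

\begin{lemma}\label{lem:embedding}
Each line of the table defines a fully faithful functor $E\mapsto X(E)$. If $\kk$ is algebraic over $\kk_0$, it takes values in $\clu_\kk(\grid)$.
\end{lemma}

\begin{proof}
Let $c$ be the first row with $V_c=V$, and write $X=X(E)$. Inspection of the table shows that $X_{1,j}=V_j$ for $j\le c$, and that $R_{g'}\subseteq R_g$ whenever $g'\le g$. So for $g=(i,j)$, the relation $R_g$ is the kernel of $X_{1,\min(j,c)}\to X_g$. Every subspace of Construction~\ref{con:families} is thus recovered from $X$ as an image or a kernel. Moreover, every $X_{i,j}$ is a subquotient of $V=X_{1,c}$ via the structure maps. Consequently, morphisms $X(E)\to X(E')$ are the same as linear maps $V\to V'$ preserving all these subspaces.

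In type I, such a map is diagonal because it preserves $F_2$ and $K_1$. Its diagonal entries agree because it preserves $K_2$. The conditions from $K_3$ and $F_1$ then say that this entry is a morphism of triples. In type II, it is diagonal because it preserves $K_1$, $K_2\cap L_2$ and $L_1$. Its entries agree because it preserves $F_2$. The conditions from $F_3$ and $F_1$ again say that this entry is a morphism of triples. This proves the first claim.

For a triple $E_0$ over $\kk_0$, Proposition~\ref{prop:families} and Lemma~\ref{lem:descend} give a section of $\ev$ for $X(E_0)$. By Lemma~\ref{lem:counit}(1) and Corollary~\ref{cor:clu}, the representation $X(E_0\otimes\kk)=X(E_0)\otimes\kk$ lies in $\clu_\kk(\grid)$. If $\kk$ is algebraic over $\kk_0$, the argument of Remark~\ref{rem:algebraic} shows that every triple over $\kk$ is a summand of some $E_0\otimes\kk$.
\end{proof}

\begin{cor}\label{cor:types}
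Let $\kk$ be algebraic over its prime field.
\begin{enumerate}
\item For a finite pair $(m,n)$, the category $\clu_\kk(\grid)$ has finitely many indecomposables.
\item For a tame pair it has infinitely many. If $\kk$ is algebraically closed, it is of tame type.
\item For a wild pair there is a fully faithful exact functor
\[
\modcat\kk\langle a,b\rangle\longrightarrow\clu_\kk(\grid).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds in (1) and (2) follow from Theorem~\ref{thm:bbos}. For the lower bound in (2), apply the last three lines of the table to the triples $(\kk[t]/(f),t,0)$, where $f\ne t,t-1$ is monic and irreducible. These are infinitely many pairwise non-isomorphic indecomposables.

For (3), let $N$ be a finite dimensional $\kk\langle a,b\rangle$-module. Consider the $\kk[t]$-linear endomorphism
\[
\pi(t)=1+t(t-1)(t^2+at+b)
\]
of $N[t]$, and let $W$ be its cokernel. Since $\pi$ is monic of degree four, we have $W=N\oplus tN\oplus t^2N\oplus t^3N$. Let $A$ be multiplication by $t$, and let $U=N$. The cokernels of $A$ and $1-A$ are those of $\pi(0)=1$ and $\pi(1)=1$, so $(W,A,U)$ is a triple.

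A morphism between two such triples is determined by its restriction $\phi\colon N\to N'$. A linear map $\phi$ extends to a morphism if and only if $\phi\pi(t)v\in\pi(t)N'[t]$ for all $v\in N$. Comparing leading coefficients, this means that $\phi\pi(t)v=\pi(t)\phi v$, that is, $\phi$ commutes with $a$ and $b$. So $N\mapsto(W,A,U)$ is fully faithful.

Every wild pair is componentwise at least one of $(3,5)$, $(4,4)$, $(2,7)$, $(6,3)$. We may therefore compose with one of the first four functors of Lemma~\ref{lem:embedding}. Each space $X(E)_{i,j}$ is naturally a direct sum of copies of $U$, $W$ and $W/U$, and hence of copies of $N$. So the composite is exact.
\end{proof}

\subsection{An obstruction in positive characteristic}

Linearizations lift from $\F_p$ to $\Z$. Their summands still lift one step. The following lemma is a form of the relation between liftings and weak liftings studied by Auslander, Ding and Solberg \cite{ADS}.

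\begin{lemma}\label{lem:lift}
Let $Y\in\rep_{\F_p}P$ be a summand of $\F_p[S]$, with $S$ finite. Then $Y\cong\widetilde Y/p\widetilde Y$ for a functor $\widetilde Y$ from $P$ to finitely generated free $\Z/p^2$-modules.
\end{lemma}

\begin{proof}
Write $\F_p[S]=Y\oplus Y'$. Let $Z$ and $Z'$ be the preimages of $Y$ and $Y'$ in $(\Z/p^2)[S]$, and put $\widetilde Y=Z/pZ'$. At a vertex $q$, we can write $(\Z/p^2)[S_q]=C\oplus C'$ with free modules $C$ and $C'$ lifting $Y_q$ and $Y'_q$. Then $Z_q=C\oplus pC'$ and $pZ'_q=pC'$. So $\widetilde Y_q\cong C$, and the natural map $Z\to Y$ induces an isomorphism $\widetilde Y/p\widetilde Y\cong Y$.
\end{proof}

We violate this condition by encoding a matrix equation in incidences of subspaces, in the manner of von Staudt's classical constructions.

\begin{construction}\label{con:staudt}
Let $W$ be the $\F_p$-vector space with basis $(e_t)_{t\in\F_p}$, and put $Ae_t=e_{t-1}$ and $Be_t=te_t$. Then $A$ is invertible and
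\[
BA=A(B-1).
\]
For $a,b,c\in\End(W)$, define subspaces of $V=W^3$ by
\[
\sfP(a,b)=\{(w,aw,bw)\},\qquad\sfQ(c)=\{(0,w,cw)\},\qquad\sfQ(\infty)=\{(0,0,w)\},
\]
where $w$ runs through $W$. One may think of these as points of a plane and as directions. They satisfy
\begin{equation}\label{eq:incidence}
\begin{aligned}
\sfP(a',b')\subseteq\sfP(a,b)+\sfQ(c)&\iff b'-b=c(a'-a),\\
\sfP(a',b')\subseteq\sfP(a,b)+\sfQ(\infty)&\iff a'=a.
\end{aligned}
\end{equation}
The same holds with $W$ replaced by a free module over $\Z/p^2$. Let $K_1,\dots,K_{13}$ be the list
\begin{gather*}
\sfQ(0),\quad\sfQ(1),\quad\sfQ(\infty),\quad\sfQ(A),\quad\sfQ(B),\quad\sfP(0,0),\quad\sfP(1,0),\\
\sfP(1,A),\quad\sfP(1,B),\quad\sfP(A,A),\quad\sfP(B,B),\quad\sfP(A,BA),\quad\sfP(B,BA).
\end{gather*}
For $m,n\ge13$, define a representation $X$ of $\grid$ over $\F_p$ by
\[
X_{i,j}=V\Big/\sum_{(\alpha,14-\alpha)\le(i,j)}K_\alpha.
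\]
All its structure maps are surjective.
\end{construction}

\begin{thm}\label{thm:obstruction}
Let $\kk$ have characteristic $p$, and let $X$ be as in Construction~\ref{con:staudt}. Then $X\otimes_{\F_p}\kk$ is not a summand of $\kk[S]$ for any set-valued functor $S$.
\end{thm}

\begin{proof}
Suppose that it is. By Lemma~\ref{lem:counit}(2), $\ev\colon\F_p[X]\to X$ has a section. We have $X_{1,1}=V$ and $X_{\alpha,14-\alpha}=V/K_\alpha$. So the component of this section at $(1,1)$ is a splitting of the configuration with flag $0\subseteq V$ and $\mcK=\{K_1,\dots,K_{13}\}$.

For $I\subseteq\{1,\dots,13\}$, put $K_I=\sum_{\alpha\in I}K_\alpha$. By Lemma~\ref{lem:descend}, the representation $Y_I=V/K_I$ of the poset of all subsets is a summand of $\F_p[Y]$. Let $\widetilde Y$ be a lift as in Lemma~\ref{lem:lift}, and put $\widetilde V=\widetilde Y_\emptyset$. The maps $\widetilde V\to\widetilde Y_I$ are surjective by Nakayama's lemma. Their kernels $\widetilde K_I$ are therefore free summands lifting the $K_I$, and they increase with $I$. By Nakayama's lemma again, $\widetilde K_I=\sum_{\alpha\in I}\widetilde K_\alpha$, and $\widetilde K_I=\widetilde K_{I'}$ whenever $I\subseteq I'$ and $K_I=K_{I'}$. Hence
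\[
K_\gamma\subseteq K_\alpha+K_\beta\quad\Longrightarrow\quad\widetilde K_\gamma\subseteq\widetilde K_\alpha+\widetilde K_\beta.
\]
We call such inclusions incidences.

The module $\widetilde V$ is the direct sum of the lifts of $\sfP(0,0)$, $\sfQ(0)$ and $\sfQ(\infty)$. The incidences $\sfP(1,0)\subseteq\sfP(0,0)+\sfQ(0)$ and $\sfQ(1)\subseteq\sfQ(0)+\sfQ(\infty)$ show that the lifts of $\sfP(1,0)$ and $\sfQ(1)$ are graphs of isomorphisms between these summands. We use them to identify $\widetilde V$ with $\widetilde W^3$, where $\widetilde W$ is free of rank $p$ and lifts $W$. Then these five subspaces lift to the submodules with the same names.

Since $\sfQ(A)$ and $\sfQ(B)$ lie in $\sfQ(0)+\sfQ(\infty)$, they lift to $\sfQ(\widetilde A)$ and $\sfQ(\widetilde B)$ for some lifts $\widetilde A$ of $A$ and $\widetilde B$ of $B$. Each of the remaining six lifts projects isomorphically onto the first summand, so it has the form $\sfP(a,b)$. We determine them in turn using \eqref{eq:incidence}. Here $C$ stands for $A$ or $B$.
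\begin{itemize}
\item $\sfP(1,C)$ lies in $\sfP(1,0)+\sfQ(\infty)$ and in $\sfP(0,0)+\sfQ(C)$. So it lifts to $\sfP(1,\widetilde C)$.
\item $\sfP(C,C)$ lies in $\sfP(1,C)+\sfQ(0)$ and in $\sfP(0,0)+\sfQ(1)$. So it lifts to $\sfP(\widetilde C,\widetilde C)$.
\item $\sfP(A,BA)$ lies in $\sfP(A,A)+\sfQ(\infty)$ and in $\sfP(0,0)+\sfQ(B)$. So it lifts to $\sfP(\widetilde A,\widetilde B\widetilde A)$.
\item $\sfP(B,BA)$ lies in $\sfP(B,B)+\sfQ(\infty)$ and in $\sfP(A,BA)+\sfQ(0)$. So it lifts to $\sfP(\widetilde B,\widetilde B\widetilde A)$.
\end{itemize}
Finally, the equation $BA=A(B-1)$ is the incidence $\sfP(B,BA)\subseteq\sfP(1,0)+\sfQ(A)$. Its lift says that $\widetilde B\widetilde A=\widetilde A(\widetilde B-1)$. As $\widetilde A$ is invertible, $\widetilde B$ is conjugate to $\widetilde B-1$. Taking traces on the rank $p$ module $\widetilde W$ gives $p=0$ in $\Z/p^2$, a contradiction.
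\end{proof}

\end{document}
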